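\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stripes minimize the second order nonlocal perimeter]{Stripes minimize the second order\\ nonlocal perimeter functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kn\"upfer and Shi proved compactness and $\Gamma$-convergence for the second order expansion of nonlocal perimeters, and conjectured that stripes are the minimizers at volume fraction $\frac12$. For all power law kernels and in every dimension, we find the optimal form of their $BV$ bound and prove the conjecture, both for the limit energy and for small cutoffs. We then show that stripes remain the unique ground states for all volume fractions in an interval around $\frac12$ which does not depend on the torus. The proof starts from a sharp inequality for the Yukawa energy, previously known for $d\le7$, which we obtain for all $d$ from a family of obstacle problems.
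\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Suitably normalized nonlocal perimeters converge to the classical perimeter \cite{BBM,Da}. Kn\"upfer and Shi \cite{KS} studied the next term of this expansion. Let $\T$ be a flat torus of dimension $d\ge2$, and let $\av{\cdot}$ denote the mean over $\T$ of a function or measure. For $u\in BV(\T;\{0,1\})$ their energy is
\begin{equation}\label{energy}
\EE_K(u)=\frac12\int_{\R^d}\big\langle |z\cdot\nabla u|\,\chi_{B_1}(z)-|u(\cdot+z)-u|\big\rangle\,\frac{K(|z|)}{|z|}\,dz .
\end{equation}
The three families of kernels in \cite{KS}, and their limits, all have the form
\[
K(r)=r^{-d-\alpha}\chi_{(\eps,\infty)}(r),\qquad \alpha>-1,\quad \eps\ge0 .
\]
We write $\EE_{\alpha,\eps}$ for the corresponding energy. The case $d=2$, $\alpha=0$ describes thin ferromagnetic films with dipolar interaction. The case $\alpha<0=\eps$ is a difference of the perimeter and a fractional perimeter.

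The main theorem of \cite{KS} gives compactness and $\Gamma$-convergence on a fixed torus. It rests on a bound for the perimeter density
\[
p=p(u):=\av{|\nabla u|}
\]
in terms of the energy. It does not identify the minimizers. These are conjectured in \cite{KS} to be stripes when $\av u=\frac12$. In support of this, stripes are shown there to beat lattices of balls for $d=2$, $\alpha=0$ and $\av u$ near $\frac12$.

We determine the optimal perimeter bound and the minimizers. A \emph{stripe pattern} with period $a$ and volume fraction $\lambda$ is, up to a rigid motion, the indicator function of $\{x_1\in(0,\lambda a)+a\Z\}$. We write $S_p$ for any stripe pattern with $\lambda=\frac12$ and $a=2/p$. With the Dirichlet eta function $\eta$, put
\begin{equation}\label{defE}
\begin{split}
h_*&:=\bigg(\frac{2\eta(\alpha)\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{d+1}2)}{\Gamma(\frac{d+1+\alpha}2)}\bigg)^{1/\alpha},\\
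E(p)&:=\frac{\omega_{d-1}\,p}{\alpha}\Big(\frac{(h_*p)^\alpha}{1+\alpha}-1\Big).
\end{split}
\end{equation}
For $\alpha=0$ we take limits, so that $E(p)=\omega_{d-1}p(\ln(h_*p)-1)$. The function $E$ is strictly convex, $E(0)=0$, and its minimum is at $p=1/h_*$.

\begin{theorem}\label{main}
Let $d\ge2$ and $\alpha>-1$. There are $\eps_0,c_0>0$, depending only on $d$ and $\alpha$, such that the following holds for all $0\le\eps\le\eps_0$, all flat tori $\T$ and all nonconstant $u\in BV(\T;\{0,1\})$.
\begin{enumerate}
\item \emph{(Optimal $BV$ bound)} If $\eps p\le\eps_0$, then $\EE_{\alpha,\eps}(u)\ge E(p)$, with equality if and only if $u=S_p$.
\item \emph{(Ground states)} We have
\[
\EE_{\alpha,\eps}(u)\ge-\frac{\omega_{d-1}}{(1+\alpha)h_*},
\]
with equality if and only if $u=S_{1/h_*}$.
\item \emph{(Prescribed volume fraction)} For $|\lambda-\frac12|\le c_0$ there are numbers $a_\lambda,e_\lambda$, independent of $\eps$ and $\T$, such that $\av u=\lambda$ implies $\EE_{\alpha,\eps}(u)\ge e_\lambda$, with equality if and only if $u$ is a stripe pattern of period $a_\lambda$.
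\end{enumerate}
\end{theorem}

Necessarily $a_\lambda$ and $e_\lambda$ are the optimal period and energy among stripes. For $\alpha=0$ they are computed in \cite[Lemma 4.3]{KS}:
\[
a_\lambda=\frac{2h_*}{\sin\pi\lambda},\qquad e_\lambda=-\frac{\omega_{d-1}\sin\pi\lambda}{h_*},\qquad\text{with } h_*=\frac\pi e\ \text{ if }d=2 .
\]
On every torus which carries the optimal stripes, the minimizers of $\EE_{\alpha,\eps}$ therefore coincide with those of the $\Gamma$-limit as soon as $\eps\le\eps_0$. On a cubic torus of arbitrary large side length $\ell$, comparison with the nearest admissible period gives $e_\lambda\le\min_{\av u=\lambda}\EE_{\alpha,\eps}(u)\le e_\lambda+C\ell^{-2}$.

Some restriction on $\lambda$ is needed, since for $\alpha=0$ balls beat stripes at small volume fraction \cite[Proposition 4.5]{KS}. Our $c_0$ is not explicit, and we do not determine the maximal interval. Nor do we identify the minimizers on tori which do not carry the optimal stripes.

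The starting point of the proof is a sharp inequality for the Yukawa energy
\[
\YY_\mu(u):=\av{v\,(\mu^2-\Delta)^{-1}v},\qquad v:=2u-1 .
\]

\begin{theorem}[Yukawa energy]\label{yukawa}
In every dimension, for all $\mu>0$ and all nonconstant $u\in BV(\T;\{0,1\})$,
\[
\YY_\mu(u)\ \ge\ \YY_\mu(S_p)=\frac1{\mu^2}-\frac{2p}{\mu^3}\tanh\frac{\mu}{2p},
\]
with equality if and only if $u=S_p$.
\end{theorem}

For $\av v=0$, letting $\mu\to0$ gives the sharp Ohta--Kawasaki bound $\av{v(-\Delta)^{-1}v}\ge1/(12p^2)$ in every dimension. In low dimensions we can also treat Gaussians, and hence every kernel for which $K(r)/r$ is completely monotone in $r^2$.

\begin{theorem}[Gaussian energy]\label{gauss}
Let $d\le7$ and $t,p>0$. Among all periodic configurations with perimeter density $p$, the stripes $S_p$ minimize $\av{v\,e^{t\Delta}v}$.
\end{theorem}

We do not know whether Theorem \ref{gauss} holds for $d\ge8$. It is not used for Theorem \ref{main}.

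\medskip
\textbf{Previous literature and related models.}
The $\Gamma$-limit for $\alpha=0$ in the full space was found in \cite{MS,CN}. In one dimension, periodicity of minimizers at any volume fraction follows from reflection positivity \cite{GLL}. In higher dimensions, exact stripes were first obtained for lattice and anisotropic models near the critical coupling \cite{GS,DR1}, also with a volume constraint \cite{DR2}. For isotropic energies, Daneri and Runa \cite{DR3} treat the range $\alpha\ge2$ without volume constraint, for cutoffs below a threshold which depends on the torus.

The closest work is that of Reggiani \cite{Re}. He proves an equivalent form of Theorem \ref{yukawa} for $2\le d\le7$ by a linear programming bound, and explains why that argument does not directly extend to $d\ge8$. For $d\le7$ and $\eps=0$, parts (i) and (ii) of Theorem \ref{main} can also be deduced from his theorem and the superposition formula \eqref{super} below. Our proof of Theorem \ref{yukawa} is different. We do use his Fourier identity \eqref{reg} to handle the cutoff and in the Appendix. To our knowledge, part (iii) is new in every dimension $d\ge2$.

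\medskip
\textbf{Structure of paper.}
Section \ref{s2} expresses the energy through Yukawa energies. Section \ref{s3} proves Theorem \ref{yukawa}, a stability estimate, and Theorem \ref{main}(i),(ii). Section \ref{s4} proves Theorem \ref{main}(iii). Theorem \ref{gauss} is proved in the Appendix.

\medskip
\textbf{Notation.}
Functions on $\T$ are identified with periodic functions on $\R^d$. We write $\nabla u=\nu\sigma$ with $\sigma=|\nabla u|$, so $\nu$ points into $\{v=1\}$. Fourier coefficients are $\hat f(\xi)=\av{fe^{-i\xi\cdot x}}$, and $\omega_n$ is the volume of the unit ball of $\R^n$. We fix an odd integer $N>d+1$ and put $\|f\|_{-N}^2=\sum_\xi(1+|\xi|^2)^{-N}|\hat f(\xi)|^2$. Constants $c,C$ never depend on $\T$ or $u$.

\section{Autocorrelation functions and energy}\label{s2}

\subsection{Autocorrelation functions}
As in \cite{KS}, let $c_u(r)$ be the mean of $\av{u(\cdot+z)u}$ over $|z|=r$. This is a Lipschitz function with $c_u'(0)=-\frac p2\fint_{\mathbb S^{d-1}}|\omega\cdot e_1|\,d\omega$, see \cite[Proposition 2.4]{KS}. Define
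\begin{align*}
D_u(r)&:=c_u(r)-c_u(0)-rc_u'(0),\\
A_u(r)&:=\sum_\xi|\hat v(\xi)|^2\cos(r|\xi|)-1+2pr .
\end{align*}
We also regard $D_u$ as a radial function on $\R^d$. For a stripe pattern, both functions vanish for $r$ up to the smallest layer width.

\begin{lemma}\label{auto}
The function $D_u$ is nonnegative and nondecreasing, with
\begin{equation}\label{Dprime}
D_u'(r)=\frac12\fint_{\mathbb S^{d-1}}\big\langle\big(|\omega\cdot\nu|-(\omega\cdot\nu)\,v(\cdot+r\omega)\big)\sigma\big\rangle\,d\omega
\end{equation}
in the sense of distributions. If $k$ is radial, $(1+|z|)k\in L^1(\R^d)$, and $\bar k(r)=\int_{\R^{d-1}}k(r,z')\,dz'$ is its marginal, then
\begin{gather}
\av{v\,k*v}=\int k-2p\int|z_1|k+4\int kD_u,\label{quad}\\
\int_0^\infty\bar k\,A_u\,dr=2\int kD_u .\label{marg}
\end{gather}
\end{lemma}

\begin{proof}
The mean of $\av{v(\cdot+z)v}$ over $|z|=r$ is $1+4rc_u'(0)+4D_u(r)$, which gives \eqref{quad}. Since $\frac d{dr}\av{v(\cdot+r\omega)v}=-2\av{(\omega\cdot\nu)v(\cdot+r\omega)\sigma}$, it also gives \eqref{Dprime}, whose integrand is nonnegative. Finally, $\hat k(\xi)=2\int_0^\infty\bar k(r)\cos(r|\xi|)\,dr$, so \eqref{marg} follows from \eqref{quad} and Parseval's identity.
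\end{proof}

\subsection{Representation of the energy}
Let $Y_\mu>0$ be the fundamental solution of $\mu^2-\Delta$ in $\R^d$. Its marginal is $e^{-\mu r}/(2\mu)$. By scaling and by comparing marginals,
\begin{equation}\label{mix}
\begin{gathered}
|z|^{-d-1-\alpha}=\kappa\int_0^\infty Y_\mu(z)\mu^{2+\alpha}d\mu,\\
\kappa=\frac{2\pi^{\frac{d-1}2}\Gamma(1+\frac\alpha2)}{\Gamma(2+\alpha)\Gamma(\frac{d+1+\alpha}2)} .
\end{gathered}
\end{equation}
By \eqref{quad},
\[
\delta_\mu:=\YY_\mu(u)-\YY_\mu(S_p)=4\int Y_\mu\,(D_u-D_{S_p}).
\]

\begin{proposition}\label{repr}
If $p>0$ and $0\le\eps\le\min\{1,1/p\}$, then $\EE_{\alpha,\eps}(S_p)=E(p)$ and
\begin{equation}\label{super}
\EE_{\alpha,\eps}(u)-E(p)=\kappa\int_0^\infty\Big(\frac{\delta_\mu}4-\int_{B_\eps}Y_\mu D_u\Big)\mu^{2+\alpha}d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Averaging \eqref{energy} over spheres gives
\begin{equation}\label{ED}
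\EE_K(u)=\int\big(D_u(z)+|z|c_u'(0)\chi_{\{|z|>1\}}\big)\frac{K(|z|)}{|z|}\,dz .
\end{equation}
Thus $\EE_{\alpha,\eps}(S_p)$ does not depend on $\eps$ in the given range, and it is analytic in $\alpha>-1$. On a positive layer $\{|x_1|<\frac1{2p}\}$ of $S_p$ the Yukawa potential is $\mu^{-2}(1-\cosh\mu x_1/\cosh\frac\mu{2p})$. This gives the value of $\YY_\mu(S_p)$ stated in Theorem \ref{yukawa}, and then $\int Y_\mu D_{S_p}=p\mu^{-3}(e^{\mu/p}+1)^{-1}$ by \eqref{quad}. For $\alpha>0$, \eqref{mix} and \eqref{ED} yield
\[
\EE_{\alpha,0}(S_p)=\kappa\,\Gamma(\alpha)\eta(\alpha)p^{1+\alpha}-\omega_{d-1}p/\alpha=E(p).
\]
By analyticity $\EE_{\alpha,0}(S_p)=E(p)$ for all $\alpha>-1$.

The left side of \eqref{super} now equals $\int_{|z|>\eps}(D_u-D_{S_p})|z|^{-d-1-\alpha}dz$. The negative part of $D_u-D_{S_p}$ is bounded and vanishes near $0$. We may therefore insert \eqref{mix} and apply Fubini's theorem.
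\end{proof}

By \eqref{ED}, the energy can only decrease when $K$ is decreased on $(0,1)$. In particular, for $\eps\le\eps_2<1$,
\begin{equation}\label{crude}
\EE_{\alpha,\eps}(u)\ge\EE_{\alpha,\eps_2}(u)\ge Jp-C(\eps_2),\qquad J:=\omega_{d-1}\int_{\eps_2}^1r^{-1-\alpha}dr .
\end{equation}
We fix $\eps_2>0$ such that $J>\max\{0,E'(1)\}$. This is possible because $E'(1)=\omega_{d-1}(h_*^\alpha-1)/\alpha$.

\section{Proof of the sharp lower bounds}\label{s3}

\subsection{Proof of Theorem \ref{yukawa}}
We need a Landau type inequality. The proof by odd reflection is classical, cf.\ \cite[Section 3.4]{GT}; for $\mu=0$ the sharp constant goes back to \cite{Ti}.

\begin{lemma}[Gradient bound]\label{landau}
Let $\mu,t>0$ and
\[
b(s):=\frac1{\mu^2}\Big(1-\frac{\cosh\mu(t-s)}{\cosh\mu t}\Big).
\]
Let $w\in W^{2,r}_{\rm loc}(\R^d)$, $r>d$, satisfy $|w|\le b(t)$ and $|(\mu^2-\Delta)w|\le1$. Then $|\nabla w|\le b'(0)=\mu^{-1}\tanh\mu t$. If $\nabla w(y)=b'(0)n$ with $|n|=1$, then
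\[
w(y+z)=\sgn(z\cdot n)\,b(|z\cdot n|)\qquad\text{for }|z\cdot n|\le t .
\]
\end{lemma}

\begin{proof}
It suffices to consider $\partial_1w(0)$. Let $w_o$ be the odd part of $w$ with respect to $x_1$. In the slab $\{0<x_1<t\}$, the function $b(x_1)-w_o$ is a bounded supersolution for $\mu^2-\Delta$ with nonnegative boundary values. Adding small multiples of the supersolution $|x'|^2+d(t^2-x_1^2)$ and using the maximum principle gives $w_o\le b$. Hence $\partial_1w(0)\le b'(0)$.

In case of equality, Hopf's lemma gives $w_o=b$ in the slab. This forces $(\mu^2-\Delta)w=\sgn x_1$ for $|x_1|<t$, and $w=\pm b(t)$ for $x_1=\pm t$. The even part of $w$ then solves the homogeneous equation with zero boundary values, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yukawa}]
\emph{Step 1: Obstacle problems.} For $0\le M<\mu^{-2}$ let
\[
V(M):=\max\big\{\av{2vw-|\nabla w|^2-\mu^2w^2}:\ w\in H^1(\T),\ |w|\le M\big\}.
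\]
Then $V$ is concave, $0\le V(M)\le2M$, and $V\le\YY_\mu(u)$. Let $M>0$, let $w$ be the maximizer, and put $f=(\mu^2-\Delta)w$. By the regularity theory for obstacle problems \cite[Chapter IV]{KiSt}, $w\in W^{2,r}$ for all $r<\infty$. Moreover, $f=v$ on $\{|w|<M\}$ and $\pm(v-f)\ge0$ on $\{w=\pm M\}$. On the latter sets $f=\pm\mu^2M$ a.e., and hence $v=\pm1$. Therefore $|f|\le1$, and with $a:=\av{|v-f|}$ we have
\[
\av{vf}=1-a,\qquad\av{(v-f)w}=Ma,\qquad V(M)=\av{vw}+Ma .
\]
Testing with $(1+s)w$ gives $V((1+s)M)\ge V(M)+2sMa-O(s^2)$ for both signs of $s$. So $V'(M)=2a$ for a.e.\ $M$.

\emph{Step 2: A differential inequality.} Take $M=M(t)=\mu^{-2}(1-1/\cosh\mu t)$ and put $F(t)=\mu^{-2}-V(M(t))$. By Step 1 and Lemma \ref{landau},
\begin{equation}\label{key}
\mu^2F-\frac a{\cosh\mu t}=\av{v(f-\mu^2w)}=\av{\nabla w\cdot\nabla v}\le\frac{2p}\mu\tanh\mu t .
\end{equation}
Since $F'=-2aM'$, it follows that for a.e.\ $t$
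\[
(F\cosh^2\mu t)'=\frac{\sinh2\mu t}{\mu}\Big(\mu^2F-\frac a{\cosh\mu t}\Big)\le\frac{4p}{\mu^2}\sinh^2\mu t .
\]
Integrating from $F(0)=\mu^{-2}$, we obtain
\[
F(t)\le\frac{1-2pt}{\mu^2\cosh^2\mu t}+\frac{2p}{\mu^3}\tanh\mu t .
\]
The choice $t=1/(2p)$ gives the asserted inequality.

\emph{Step 3: Equality.} Suppose equality holds. Then \eqref{key} is an equality for a.e.\ $t<1/(2p)$, so $\nabla w(y)=b'(0)\nu(y)$ for $\sigma$-a.e.\ $y$. By Lemma \ref{landau}, $\nabla w$ is a positive multiple of $\nu(y)$ throughout the slab $\{x:|(x-y)\cdot\nu(y)|<t\}$. Slabs with different normals are thus disjoint. Hence all normals are parallel, $v$ depends on one variable, and consecutive jumps are at least $2t$ apart. Letting $t\to1/(2p)$, all layers have width at least $1/p$. The jumps are periodic with density $p$, so all widths equal $1/p$.
\end{proof}

\subsection{Stability}
We now exploit the fact that $\delta_\mu\ge0$ holds for several values of $\mu$ simultaneously.

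\begin{lemma}\label{stab}
Let $p=1$ and $I:=\int_1^2\delta_\mu\,d\mu$. Then
\begin{gather}
D_u(\tfrac9{10})+\big\|\cos(\tfrac12\sqrt{-\Delta})v\big\|_{-N}^2\le CI,\label{st1}\\
\delta_\mu\ge4\int_{B_{1/2}}Y_\mu D_u-Ce^{-\mu/3}I\qquad\text{for }\mu\ge2.\label{st2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\zeta=\mu^2$. The following elementary identity underlies \cite{Re}:
\begin{equation}\label{reg}
\frac{2\cosh^2(\mu/2)}{|\xi|^2+\zeta}=\int_0^1\frac{\sinh\mu(1-r)}\mu\cos(r|\xi|)\,dr+\frac{2\cos^2(|\xi|/2)}{|\xi|^2+\zeta}.
\end{equation}
We sum it against $|\hat v|^2$ and subtract the same sum for $S_1$, whose frequencies are odd multiples of $\pi$. This gives
\begin{equation}\label{Theta}
\Theta(\zeta):=2\cosh^2(\mu/2)\,\delta_\mu=\int_0^1\frac{\sinh\mu(1-r)}\mu A_u(r)\,dr+R(\zeta),
\end{equation}
where $R(\zeta)=2\sum_\xi|\hat v|^2\cos^2(|\xi|/2)/(|\xi|^2+\zeta)$.

\emph{Step 1: A positive primitive of $A_u$.} Let $n=2N-3$. There is a radial integrable function $\Lambda$, positive in $B_1$ and zero outside, with marginal $(1-r)_+^n/n!$. For $d=2j+1$ take $\Lambda=(-\frac1{2\pi r}\partial_r)^j(1-r)^n_+/n!$, which is a positive combination of terms $r^{-i}(1-r)_+^l$. For even $d$, integrate out one variable from dimension $d+1$. With $\Lambda_\rho=\rho^{n+1-d}\Lambda(\cdot/\rho)$, \eqref{marg} gives
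\[
B(\rho):=\frac1{n!}\int_0^\rho(\rho-r)^nA_u(r)\,dr=2\int\Lambda_\rho D_u\ge0 .
\]
Integrating by parts $n+1$ times in \eqref{Theta}, we find $\Theta=P+G+R$. Here $P$ is a polynomial in $\zeta$ of degree at most $N-2$, and
\[
G(\zeta)=\mu^n\int_0^1\sinh(\mu(1-\rho))B(\rho)\,d\rho .
\]
The function $G$ is a power series in $\zeta$ with nonnegative coefficients. Its lowest term is $b_*\zeta^{N-1}$, where $b_*=\int_0^1(1-\rho)B\,d\rho$. Since $D_u$ is nondecreasing, $b_*\ge cD_u(\frac9{10})$.

\emph{Step 2: Proof of \eqref{st1}.} As $\delta_\mu\ge0$, we can choose uniformly separated nodes $\zeta_1,\dots,\zeta_N\in[1,4]$ with $0\le\Theta(\zeta_i)\le CI$. Take the divided difference at these nodes, which has even order $N-1$. For $\Theta$ it is at most $CI$, for $P$ it vanishes, and for $G$ it is at least $b_*$. For $(|\xi|^2+\zeta)^{-1}$ it equals $\prod_i(|\xi|^2+\zeta_i)^{-1}$. This proves $b_*\le CI$ and \eqref{st1}.

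\emph{Step 3: Proof of \eqref{st2}.} Let $\Pi$ denote Lagrange interpolation at $\zeta_1,\dots,\zeta_{N-1}$, and let $\zeta\ge4$. Then $\Pi P=P$. Also $R-\Pi R\ge0$, because $R^{(N-1)}\ge0$. Since $G(\zeta_i)\le Cb_*$, we have $|\Pi\Theta|+|\Pi G|\le C\mu^nI$. Hence $\Theta\ge G-C\mu^nI$. Using
\[
\frac{\sinh\mu(1-\rho)}{2\cosh^2(\mu/2)}\ge e^{-\mu\rho}-3e^{-\mu},\qquad\int_0^{1/2}B\le2b_*,
\]
we conclude that
\[
\delta_\mu\ge\mu^n\int_0^{1/2}e^{-\mu\rho}B\,d\rho-C\mu^ne^{-\mu}I .
\]
On the other hand, $2Y_\mu=\mu^n\int_0^\infty e^{-\mu\rho}\Lambda_\rho\,d\rho$, because both sides are radial and have the same marginal. Thus
\[
4\int_{B_{1/2}}Y_\mu D_u\le\mu^n\int_0^{1/2}e^{-\mu\rho}B\,d\rho+C\mu^nD_u(\tfrac12)\int_{1/2}^\infty e^{-\mu\rho}\rho^{n+1}d\rho .
\]
Together with \eqref{st1}, these two estimates give \eqref{st2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i),(ii)}
First let $p=1$, $\eps\le\frac12$ and $\mu_0\ge2$. In \eqref{super} we use \eqref{st2} for $\mu\ge\mu_0$. For $\mu<\mu_0$ we use $\delta_\mu\ge0$ and \eqref{st1}. We obtain
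\begin{multline*}
\EE_{\alpha,\eps}(u)-E(1)\\
\ge\kappa I\Big(\frac14-C\int_{\mu_0}^\infty e^{-\mu/3}\mu^{2+\alpha}d\mu-C\int_0^{\mu_0}\mu^{2+\alpha}\int_{B_\eps}Y_\mu\,dz\,d\mu\Big).
\end{multline*}
Since $\int Y_\mu=\mu^{-2}$ and $\alpha>-1$, the last term tends to $0$ with $\eps$. Choose first $\mu_0$ large and then $\eps_1\le\frac12$ small, so that the bracket is at least $\frac18$ for $\eps\le\eps_1$.

For general $p$ we apply this to $u(\cdot/p)$. The right side of \eqref{super} scales with the factor $p^{1+\alpha}$, and $\eps$ is replaced by $\eps p$. For $\eps\le1$ and $\eps p\le\eps_1$, \eqref{st1} then gives
\begin{equation}\label{quant}
\EE_{\alpha,\eps}(u)-E(p)\ge c\,p^{1+\alpha}\bigg(D_u\Big(\frac9{10p}\Big)+\sum_\xi\frac{|\hat v|^2\cos^2(|\xi|/2p)}{(1+|\xi|^2/p^2)^N}\bigg).
\end{equation}
If the left side vanishes, then $I=0$, so $u=S_p$ by Theorem \ref{yukawa}. This proves (i).

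By \eqref{crude}, the energy is positive when $p$ exceeds some $p_0(d,\alpha)$. For $p\le p_0$ and small $\eps$, part (i) applies. Minimizing $E$ proves (ii).\qed

\section{Stripes with unequal volume fractions}\label{s4}

We prove Theorem \ref{main}(iii) by continuation in $m=2\lambda-1$. Moving the interface along a smoothed normal field changes the volume fraction. We show that this motion changes the excess energy at a rate bounded by a defect $Q$, which the excess energy in turn controls. The main point is that the terms linear in the curvature cancel between neighbouring interfaces.

Throughout, $|m|\le\frac1{10}$ and $h_\pm=1\pm m$, and all estimates are uniform in $m$. An \emph{$m$-pattern} is a $\{\pm1\}$-valued stripe function, in any position and direction, whose positive and negative layers have widths $h_+$ and $h_-$.

Let $T=\sin(\sqrt{-\Delta})/\sqrt{-\Delta}$. By finite speed of propagation, its kernel is supported in $\overline{B_1}$. On functions of one variable, $T$ is the average over an interval of length $2$. Fix a smooth radial probability density $k_0$ supported in $\{\frac34<|z|<\frac45\}$ and put
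\[
Q=Q_m(v):=\int k_0D_u+\|Tv-m\|_{-N}^2 .
\]

\subsection{Local rigidity}
Fix $0\ne\phi\in C_c^\infty(B_{1/8})$ and let $[f](y)=\|\phi(\cdot-y)f\|_{H^{-N}(\R^d)}$. By Plancherel's theorem, $\av{[f]^2}$ is comparable to $\|f\|_{-N}^2$. By Sobolev embedding,
\begin{equation}\label{dual}
[Tf](y)\le C\sup\Big\{\int f\psi:\ \psi\in C^1_c(B_2(y)),\ \|\psi\|_{C^1}\le1\Big\}.
\end{equation}
For $\sigma$-a.e.\ $y$ let $a_y(z)=(z-y)\cdot\nu(y)$, and define
\begin{align*}
g(y)&:=\int_{B_{3/4}(y)}|a_y|\,|v-\sgn a_y|\,dz,\\
q_L(x)^2&:=\int_{B_L(x)}g\,d\sigma+\int_{B_L(x)}[Tv-m]^2dy .
\end{align*}
By \eqref{Dprime}, $\av{g\sigma}\le CD_u(\frac34)$. Hence
\begin{equation}\label{qQ}
\av{q_L^2}\le C_LQ .
\end{equation}

That a vanishing translation defect forces flat interfaces is also used in \cite{DR3,Re}. We need a quantitative local version.

\begin{lemma}[Local rigidity]\label{rigid}\leavevmode
\begin{enumerate}
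\item $\sigma(B_1(x))\le C(1+q_2(x)^2)$.
\item If $Q=0$, then $v$ is an $m$-pattern.
\item For every $R$ there are $L,C,q_*>0$ with the following property. If $q:=q_L(x)<q_*$, then there is an $m$-pattern $S$ with
\begin{equation}\label{fit}
\int_{B_R(x)}|v-S|\,d_S\,dz+\int_{B_R(x)}\big(d_S^2+|\nu-\nu_S|^2\big)\,d\sigma\le Cq^2 .
\end{equation}
Here $d_S$ is the distance to the interfaces of $S$, and $\nu_S$ is the normal of the nearest one. In particular, $\|v-S\|_{L^1(B_R(x))}\le Cq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $g=c_1-\nu\cdot Y$, where $c_1=\int_{B_{3/4}}|z_1|\,dz$ and $Y(y)=\int_{B_{3/4}}z\,v(y+z)\,dz$. The field $Y$ is uniformly bounded and Lipschitz. For a cutoff function $\psi\ge0$,
\begin{equation}\label{lsc}
\int\psi g\,d\sigma=c_1\int\psi\,d\sigma-\frac12\int\psi Y\cdot\nabla v .
\end{equation}
Integrating the last term by parts proves (i).

(ii) More generally, let $v\in BV_{\rm loc}(\R^d;\{\pm1\})$ satisfy $g\sigma=0$ and $Tv=m$. Then $v=\sgn a_y$ in $B_{3/4}(y)$ for $\sigma$-a.e.\ $y$. By continuation, the interface consists of entire hyperplanes at mutual distance at least $\frac34$. So $v$ depends on one variable. The equation $Tv=m$ says that $v$ is $2$-periodic with mean $m$. There is room for only two jumps per period, so $v$ is an $m$-pattern.

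(iii) \emph{Step 1: Compactness.} Consider a sequence with $L\to\infty$ and $q_L(0)\to0$, in which $m$ may vary. By (i), a subsequence converges in $L^1_{\rm loc}$. The right side of \eqref{lsc} is lower semicontinuous, so the limit satisfies the assumptions just used for (ii). Thus, for $L$ large and $q_*$ small, $v$ is as close as we wish in $L^1$ to an $m$-pattern $S^0$ on any prescribed ball around $x$. We work in a cube which is aligned with $S^0$ and contains $B_{R+5}(x)$. Let $P_j$ be the interfaces of $S^0$, and let $\|\cdot\|$ be the supremum norm on the cube.

\emph{Step 2: One plane for each interface.} Call $y$ \emph{flat} if $g(y)$ is below a small fixed constant. The other points have $\sigma$-measure at most $Cq^2$. For flat $y$, the function $\sgn a_y$ is close to $S^0$ in $L^1(B_{3/4}(y))$. Hence $a_y$ is within $\frac1{100}$ of the signed distance to one of the $P_j$. If two flat points $y,y'$ belong to the same $P_j$ and $|y-y'|\le\frac14$, then
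\begin{equation}\label{wedge}
\begin{split}
c\|a_y-a_{y'}\|^2&\le\int_{B_{1/2}(y)\cap\{a_ya_{y'}<0\}}\min\{|a_y|,|a_{y'}|\}\\
&\le g(y)+g(y').
\end{split}
\end{equation}
The first inequality follows by integrating along segments parallel to $\nu(y)$. The second holds because, on the wedge, $v$ differs from one of $\sgn a_y$ and $\sgn a_{y'}$.

Take a $\frac1{20}$-net on $P_j$. By the relative isoperimetric inequality, the ball of radius $\frac1{20}$ around each net point has $\sigma$-measure at least $c$. So we can select in it a point $y$ with $g(y)\le Cq^2$. Chaining \eqref{wedge} along the selected points gives an affine function $a_j$ with unit gradient such that
\[
\|a_y-a_j\|^2\le C(g(y)+q^2)\qquad\text{for all flat $y$ belonging to }P_j .
\]
Let $S'$ be the configuration with interfaces $\{a_j=0\}$. The last estimate and (i) bound the second integral in \eqref{fit}, with $S'$ in place of $S$. The balls $B_{3/4}(y)$ around the selected points cover $B_{R+4}(x)$. In each of them $|\{v\ne\sgn a_y\}|\le C\sqrt{g(y)}\le Cq$ and $\|a_y-a_j\|\le Cq$. This bounds the first integral as well, and gives $\|v-S'\|_{L^1(B_{R+4}(x))}\le Cq$.

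\emph{Step 3: Spacing.} If $a$ is affine with unit gradient, then $T\sgn a=a$ where $|a|\le1$. Within distance $\frac14$ of the midplane between $P_j$ and $P_{j+1}$, the operator $T$ sees only these two interfaces. There
\[
TS'-m=a_j+a_{j+1}\mp h_\pm,
\]
where the upper signs apply if the layer is positive. By \eqref{dual} and the definition of $q$, this affine function has norm at most $Cq$. So all the $a_j$ are within $Cq$ of those of a single $m$-pattern $S$, and \eqref{fit} follows.
\end{proof}

\subsection{The first variation}
Let $k$ be a fixed smooth radial function which equals $|z|^{-d-1-\alpha}$ for large $|z|$. Then $\hat k$ is bounded, smooth away from $0$, and rapidly decreasing together with its derivatives. We write $\simeq$ for equality up to an error bounded by $CQ$.

\begin{proposition}\label{var}
For every $v$ there is a smooth vector field $X$ on $\T$ such that, with $\sigma':=\frac12X\cdot\nabla v$,
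\begin{gather}
\av{\sigma'}\simeq p,\quad\av{(\dv X-\nu\cdot DX\nu)\sigma}\simeq0,\quad\|T\sigma'-1\|_{-N}^2\simeq0,\label{v1}\\
\av{(k*v)\sigma'}\simeq A_0+A_1p+A_2\av v .\label{v2}
\end{gather}
The numbers $A_i$ are independent of $v$ and $\T$. Relation \eqref{v2} also holds for $k_0$, with other numbers $A_i$. If $v$ consists of periodic stripes with widths close to $h_\pm$, then $X=\nu$ on the interface.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to finite range.} Let $\varphi(t)=\varphi_0(t)\sin^2t/t^2$, where $\varphi_0$ is even, $\varphi_0(0)=1$ and $\hat\varphi_0\in C_c^\infty(\R)$. Regarding $\hat k$ as an even function of one variable, define
\[
\hat k_1(t)=\sum_{j\ne0}\big(\hat k(\pi j)+\hat k'(\pi j)(t-\pi j)\big)\varphi(t-\pi j).
\]
By the Paley--Wiener theorem, $\hat k_1(|\xi|)$ is the transform of a radial function $k_1\in C_c^\infty(\R^d)$. The transform of $k_2=k-k_1$ has double zeros at all $\pi j\ne0$. Hence $|\hat k_2(t)|\le C(1+t^2)^{-N}\sin^2t/t^2$, and therefore
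\begin{multline*}
\big|\av{(k_2*v)\sigma'}-\hat k_2(0)\big(m\av{\sigma'}+\av v-m\big)\big|\\
\le C\|Tv-m\|_{-N}\|T\sigma'-1\|_{-N}.
\end{multline*}
Given \eqref{v1}, it thus suffices to prove \eqref{v2} for $k_1$ and $k_0$. Choose $R$ such that both are supported in $B_{R-10}$.

\emph{Step 2: The vector field.} Take $L$ from Lemma \ref{rigid}, decrease $q_*$ if necessary, and let $\Omega=\{q_L<q_*\}$. Choose a smooth periodic $\chi$ with values in $[0,1]$ and bounded derivatives, which is $0$ within distance $R$ of $\Omega^c$ and $1$ beyond distance $2R$. Let $Z$ be the $10R$-neighbourhood of $\Omega^c$, and write $q=q_{L+10R}$.

By \eqref{qQ}, a periodic measure has mean $\simeq0$ if its total variation on each ball $B_1(x)$ is $O(q(x)^2)$. For $x\in Z$ we have $q(x)\ge q_*$. There this condition holds for all measures of locally bounded mass and, by Lemma \ref{rigid}(i), for bounded multiples of $\sigma$. So errors need only be estimated near points $x\notin Z$, where $\chi=1$ and \eqref{fit} holds.

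Let $\vartheta$ be a standard radial mollifier with support $\overline{B_{1/4}}$. Let $\psi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Put
\begin{gather*}
w=\vartheta*v,\qquad\tilde v=\sgn w,\qquad X=\chi\,\psi(w)\frac{\nabla w}{|\nabla w|},\\
\Gamma=\{w=0\}\cap\Omega,\qquad\tilde\sigma=\tfrac12X\cdot\nabla\tilde v=\chi\,\mathcal H^{d-1}\llcorner\Gamma .
\end{gather*}
For $x\in\Omega$, \eqref{fit} gives $w=\vartheta*S+O(q_L(x))$ in $C^5(B_{R-1}(x))$. So $X$ is smooth and uniformly bounded in $C^2$. Near $x$, the surface $\Gamma$ consists of graphs over the interfaces of $S$, with $C^4$ norm $O(q_L(x))$. For $x\notin Z$, in a fixed neighbourhood of these interfaces,
\begin{equation}\label{X}
|X|=1,\qquad X=\nu_S+O(q)\ \text{ in }C^2 .
\end{equation}
The last assertion of the proposition is clear from the construction.

\emph{Step 3: The smooth surface.} Let $n$ be the normal of $\Gamma$ pointing into $\{w>0\}$, and let $H=\dv_\Gamma n$. The ray from $x\in\Gamma$ in direction $\pm n(x)$ first meets $\{w=0\}$ at a distance which we denote by $h_\pm+\beta_\pm(x)$. The functions $H$, $\nabla_\Gamma H$ and $\beta_\pm$ are $O(q)$.

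Use coordinates $(y_1,y')$ centered at $x$ with $e_1=n(x)$. The nearby sheets of $\Gamma$ are graphs $y_1=r_j+\eta_j(y')$. Here $r_0=0$, $r_1=h_+$, $r_{-1}=-h_-,\dots$ are the jump points of the exact profile, $\eta_j=O(q)$ in $C^4$, and $\eta_0(0)=0$. Let $x_j$ be the point on the $j$-th sheet reached from $x_0=x$ by following normal rays from sheet to sheet. For $f\in\{H,\beta_\pm\}$ and $r_j^2+s^2\le(R-5)^2$,
\begin{equation}\label{shift}
\Big\langle\Big(\fint_{|y'|=s}f(\exp_{x_j}y')\Big)\tilde\sigma\Big\rangle\simeq\av{f\tilde\sigma},
\end{equation}
where $\exp$ is the exponential map of $\Gamma$, and $s=0$ is allowed. Indeed, the map $x\mapsto x_j$ is injective, covers $\Gamma\setminus Z$, and has Jacobian $1+O(q)$, while $f=O(q)$. The geodesic flow preserves the Liouville measure. The cutoff $\chi$ causes errors only in $Z$.

On the $j$-th sheet, $H=-(-1)^j\Delta\eta_j+O(q^2)$. Also $\beta_+=\eta_1-\eta_0+O(q^2)$ in $C^2$. Thus
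\[
H(x)+H(x_1)=\Delta_\Gamma\beta_+(x)+O(q^2).
\]
We integrate this against $\tilde\sigma$, use \eqref{shift}, and move $\Delta_\Gamma$ onto $\chi$. This gives the cancellation
\begin{equation}\label{H}
\av{H\tilde\sigma}\simeq0 .
\end{equation}

The map $(x,s)\mapsto x\pm sn(x)$, $0<s<h_\pm+\beta_\pm(x)$, has Jacobian $1\pm sH+O(q^2)$. Outside $Z$ it covers $\{\tilde v=\pm1\}$ exactly twice. With \eqref{H} we get
\begin{equation}\label{beta}
\av{\beta_\pm\tilde\sigma}\simeq1\pm\av{\tilde v}-h_\pm\av{\tilde\sigma}.
\end{equation}

Now let $k_*\in\{k_0,k_1,\vartheta\}$. Taylor expansion gives
\[
k_**\tilde v(x)=c_*-2\sum_j(-1)^j\int k_*(r_j,y')\eta_j(y')\,dy'+O(q^2),
\]
where $c_*$ is the value on the interface of an $m$-pattern. A compactly supported radial measure of total mass zero has a compactly supported potential. So $k_*(r_j,\cdot)=\bar k_*(r_j)\delta_0+\Delta G_j$ in $\R^{d-1}$, with $G_j$ radial, integrable and supported in $\{r_j^2+|y'|^2\le(R-10)^2\}$. The $j$-th integral therefore equals
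\[
\bar k_*(r_j)\eta_j(0)-(-1)^j\int G_j(y')H(\exp_{x_j}y')\,dy'+O(q^2).
\]
Here we used that $\exp_{x_j}y'$ is within $O(q)$ of the graph point over $y'$, and that $\nabla_\Gamma H=O(q)$. Up to $O(q^2)$, the number $\sgn(j)\eta_j(0)$ is the sum of the values $\beta_\pm(x_i)$ for the layers crossed between $x$ and $x_j$. By \eqref{shift} and \eqref{H},
\begin{equation}\label{smooth}
\av{(k_**\tilde v)\tilde\sigma}\simeq c_*\av{\tilde\sigma}+c_+\av{\beta_+\tilde\sigma}+c_-\av{\beta_-\tilde\sigma},
\end{equation}
with constants depending only on $k_*$ and $m$. For $k_*=\vartheta$ only the sheet $j=0$ contributes, and all three constants vanish.

\emph{Step 4: The original interface.} Let $\theta=v-\tilde v$. By \eqref{fit}, locally $\int|\theta|=O(q)$ and $\int|\theta|d_S=O(q^2)$. Hence
\begin{equation}\label{theta}
\av{f\theta}\simeq c\av\theta
\end{equation}
whenever $f$ is bounded and $f=c+O(q+d_S)$ near each $x\notin Z$, with a fixed constant $c$. This applies to $f=\vartheta*\tilde\sigma$, with $c=\bar\vartheta(0)>0$. Since $\vartheta*v=0$ on $\Gamma$, \eqref{smooth} gives $\av{f\theta}=-\av{(\vartheta*\tilde v)\tilde\sigma}\simeq0$. We conclude that $\av\theta\simeq0$.

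By \eqref{X}, \eqref{theta} also applies to
\[
k_**\tilde\sigma,\qquad\dv X,\qquad\dv(X\dv X),\qquad\dv((k_**v)X).
\]
In each case $c$ is the same on all interfaces, by the reflection symmetry of $S$. Since $\av{f(\sigma'-\tilde\sigma)}=-\frac12\av{\theta\dv(fX)}$ for smooth $f$, we obtain
\begin{gather*}
\av{\sigma'}\simeq\av{\tilde\sigma},\qquad\av{(\dv X)\sigma'}\simeq\av{H\tilde\sigma}\simeq0,\\
\av{(k_**v)\sigma'}\simeq\av{(k_**v)\tilde\sigma}\simeq\av{(k_**\tilde v)\tilde\sigma}.
\end{gather*}
Where \eqref{X} holds, $\sigma-\sigma'=\frac12|X-\nu|^2\sigma$ and $|\nu\cdot DX\nu|=|(\nu-X)\cdot DX\nu|\le Cq|\nu-X|$. Elsewhere $\sigma$ has local mass $O(q^2)$. By \eqref{fit}, both $|\sigma-\sigma'|$ and $|\nu\cdot DX\nu|\sigma$ have mean $\simeq0$. This proves the first two relations in \eqref{v1}. With \eqref{beta} and \eqref{smooth}, it also proves \eqref{v2}.

Finally, the interface measure $\sigma_S$ of an $m$-pattern satisfies $T\sigma_S=1$. Near $x\notin Z$, both $\sigma'-\tilde\sigma$ and $\tilde\sigma-\sigma_S$ are $O(q)$ in the norm on the right of \eqref{dual}. In $Z$, an integration by parts shows that $\sigma'$ is bounded in this norm. So $[T\sigma'-1]=O(q)$ everywhere, which completes \eqref{v1}.
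\end{proof}

\subsection{Proof of Theorem \ref{main}(iii)}
By the symmetry $u\mapsto1-u$ we may assume $m\ge0$.

\emph{Step 1: The case $m=0$.} By \eqref{crude} there is $p_0\ge2$ such that
\[
\EE_{\alpha,\eps}(u)-E(1)-E'(1)(p-1)\ge cp\qquad\text{for }p\ge p_0,\ \eps\le\eps_2 .
\]
Let $2\eps_3=\min\{\eps_2,\eps_1/p_0\}$. Fix a smooth kernel $0\le K\le r^{-d-\alpha}$ which vanishes on $(0,\eps_3)$ and equals $r^{-d-\alpha}$ for $r\ge2\eps_3$. Put $k(z)=K(|z|)/|z|$. Then
\begin{equation}\label{sandwich}
\EE_{\alpha,\eps}\ge\EE_K\ge\EE_{\alpha,2\eps_3}\qquad\text{for }\eps\le\eps_3,
\end{equation}
with equality on stripes whose widths exceed $\frac12$. Moreover,
\[
\EE_K=J_Kp+\tfrac14\av{v\,k*v}-\tfrac14\hat k(0),\qquad J_K\ge J>E'(1).
\]
On periodic stripes, $\EE_K$ is a smooth function of the two parameters $(p,\av v)$. Subtract its tangent plane at $(1,m)$ to define
\[
\LL_m(v):=\EE_K(u)-\gamma_0(m)-\gamma_1(m)p-\gamma_2(m)\av v .
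\]
In particular, $\LL_0=\EE_K-E(1)-E'(1)(p-1)$. We claim that
\begin{equation}\label{base}
\LL_0\ge\kappa_0Q_0
\end{equation}
for some $\kappa_0>0$. Suppose first that $|p-1|\ge\frac1{10}$. Then \eqref{quant}, the strict convexity of $E$ and the choice of $p_0$ give $\LL_0\ge c(1+p)\ge c'Q_0$. If $|p-1|\le\frac1{10}$, then $\LL_0$ controls $(p-1)^2$ and the right side of \eqref{quant}. The claim now follows from $\frac9{10p}>\frac45$ and $|\sin t|/t\le|\cos(t/2p)|+C|p-1|t$.

\emph{Step 2: Derivative along the deformation.} Given $v$ and $m$, take $X$ from Proposition \ref{var} and put $v_\tau=v\circ(\mathrm{id}-\frac\tau2X)^{-1}$. At $\tau=0$,
\[
\partial_\tau v_\tau=\sigma',\qquad\partial_\tau p=-\tfrac12\av{(\dv X-\nu\cdot DX\nu)\sigma}.
\]
We claim that, at $\tau=0$,
\begin{equation}\label{deriv}
|\partial_\tau\LL_{m+\tau}(v_\tau)|+|\partial_\tau Q_{m+\tau}(v_\tau)|\le C_1Q_m(v).
\end{equation}
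The derivative of $\|Tv_\tau-m-\tau\|_{-N}^2$ is twice the inner product of $Tv-m$ and $T\sigma'-1$, so it is $\simeq0$ by \eqref{v1}. The two remaining functionals are $\LL_{m+\tau}(v_\tau)$ and $\int k_0D_{u_\tau}$. By \eqref{quad} and Proposition \ref{var}, the derivative of each is $\simeq$ an affine function of $(p,\av v)$, with coefficients independent of $v$ and $\T$.

To determine these coefficients, take periodic stripes with widths $h_\pm+t_\pm$ and $t=(t_+,t_-)$ small. Then $Q_m=O(|t|^2)$, and $v_\tau$ has widths $1\pm(m+\tau)+t_\pm$. The term $\int k_0D_{u_\tau}$ vanishes identically. The term $\LL_{m+\tau}(v_\tau)$ is smooth in $(\tau,t)$ and, for each $\tau$, vanishes together with its $t$-gradient at $t=0$. So both affine functions are $O(|t|^2)$. Since $(p,\av v)$ are local coordinates for $t$, they vanish identically. This proves \eqref{deriv}.

\emph{Step 3: Continuation.} We may assume $\kappa_0\le1$. Let $C_2=2C_1/\kappa_0$ and
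\[
\mathcal F_m:=\LL_m-\kappa_0e^{-C_2m}Q_m,\qquad0\le m\le m_0\le\frac{\ln2}{C_2}.
\]
If $\kappa_0$ and then $m_0$ are small, $\mathcal F_m$ is a uniformly positive multiple of $p$ plus a bounded $L^1$-continuous functional. These choices do not depend on $\T$. On a fixed torus, $W(m):=\min\mathcal F_m$ is therefore attained, and it is continuous in $m$.

Let $m>0$ and let $v$ minimize $\mathcal F_m$. By \eqref{deriv}, at $\tau=0$,
\[
\partial_\tau\mathcal F_{m+\tau}(v_\tau)\ge\big(C_2\kappa_0e^{-C_2m}-C_1\big)Q_m(v)\ge0 .
\]
Hence $W(m-\tau)\le\mathcal F_{m-\tau}(v_{-\tau})\le W(m)+o(\tau)$ as $\tau\searrow0$. A continuous function with this property is nondecreasing. By \eqref{base}, $W(m)\ge W(0)\ge0$. Thus, on every torus,
\[
\LL_m\ge\tfrac12\kappa_0Q_m\qquad\text{for }0\le m\le m_0 .
\]
By \eqref{sandwich} and Lemma \ref{rigid}(ii), for $\eps\le\eps_3$ the $m$-patterns are the only minimizers of $\EE_{\alpha,\eps}-\gamma_1(m)p$ among all periodic configurations with $\av v=m$.

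\emph{Step 4: Rescaling.} For $\eps\le\min\{1,s\}$, a change of variables gives
\[
\EE_{\alpha,\eps/s}(u(s\,\cdot))=s^{1+\alpha}\Big(\EE_{\alpha,\eps}(u)+\omega_{d-1}p\int_1^sr^{-1-\alpha}dr\Big).
\]
The equation $\omega_{d-1}\int_1^sr^{-1-\alpha}dr=-\gamma_1(m)$ has the solution $s=1/h_*$ for $m=0$. So it has a nearby solution $s(m)$ for small $m$. Step 3 now gives the assertion with $a_\lambda=2/s(m)$, after decreasing $\eps_0$.\qed

\appendix

\section{Connection to the results by Reggiani}

The argument in \cite{Re} shows that the right side of \eqref{Theta} is nonnegative for $d\le7$. We show that in these dimensions $\delta_\mu$ is even completely monotone in $\zeta=\mu^2$. Since $\delta_\mu$ is the Laplace transform in $t$ of the difference of the Gaussian energies of $u$ and $S_p$, Bernstein's theorem then gives Theorem \ref{gauss}. On the Fourier side, this amounts to using the extremal minorants of the Gaussian from \cite{CLV}.

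\begin{proof}[Proof of Theorem \ref{gauss}]
By scaling and adding dummy variables, we may assume $p=1$ and $d=7$. The operator
\[
\mathcal TF:=F+rF'+\tfrac25(r^2F')'+\tfrac1{15}(r^3F')''
\]
multiplies $r^i$ by $(i+1)(i+3)(i+5)/15$, which is the reciprocal of $\fint_{\mathbb S^6}|\omega\cdot e_1|^i$. It therefore maps $j(r)=\fint_{\mathbb S^6}\cos(r\omega\cdot e_1)$ to $\cos r$, and so $A_u=4\mathcal TD_u$. The functions $r^ij^{(i)}(r)$, $1\le i\le3$, are bounded and vanish at $0$. This justifies termwise differentiation, and shows that integration by parts in \eqref{Theta} produces no boundary terms at $0$. We get
\[
\Theta=\tfrac4{15}D_u'(1)+4\int_0^1\Phi_r\,D_u'(r)\,dr+R .
\]
Here, with $x=1-r$, $\mathsf c=\cosh(\mu x/2)$ and $\mathsf s=\mu^{-1}\sinh(\mu x/2)$,
\begin{align*}
\Phi_r&=\frac{\cosh\mu x-1}{\mu^2}+\frac{r\sinh\mu x}\mu+\frac{2r^2}5\cosh\mu x+\frac{r^3}{15}\mu\sinh\mu x\\
&=2\mathsf s^2\Big(1+\frac{r^2\zeta}{10}\Big)+\frac{8r}5\mathsf{cs}\Big(1+\frac{r^2\zeta}{12}\Big)+\frac{2r^2}5\mathsf c^2+\frac{2r}5\mathsf s\Big(\mathsf c+\frac{r\zeta}2\mathsf s\Big).
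\end{align*}
Call $F$ \emph{admissible} if $F=F(0)\prod_i(1+\zeta/t_i^2)$ with $F(0)>0$ and $t_i\ge(2i-1)\pi$. Then $F/\cosh(\mu/2)$ is completely monotone, because each factor $(1+\zeta/t_i^2)/(1+\zeta/((2i-1)\pi)^2)$ is. The functions $1$, $\mathsf c$ and $\mathsf s$ are admissible. So is $(1+\theta r^2\zeta)\mathsf s$ for $0<\theta\le\pi^{-2}$, since for this function the number of $t_i\le t$ is at most
\[
\frac{tx}{2\pi}+\chi_{\{t\ge\pi/r\}}\le\frac t{2\pi}+\frac12 .
\]
Finally, the zeros of $\mathsf c+\frac12r\zeta\mathsf s$ satisfy $\coth(\mu x/2)=-r\mu/2$. Comparing real parts shows that $\mu$ is purely imaginary. The positive moduli $t_i$ solve $t_ix/2+\arctan(t_ir/2)=(i-\frac12)\pi$, so $t_i\ge(2i-1)\pi$. By Hadamard's factorization theorem this function is admissible too.

Thus $\Phi_r$ is a sum of products of two admissible functions. Since $D_u'\ge0$ and $R$ is completely monotone, so is $\delta_\mu=\Theta/(2\cosh^2(\mu/2))$.
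\end{proof}

\end{document}
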